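\documentclass[11pt,runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Maj}{\operatorname{Maj}}

\begin{document}

\title{Self-Maintaining Constitutions under Arbitrary Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider a society that uses its social choice function (SCF) also to decide on motions to replace that SCF. The SCF is self-maintaining if all such motions fail. Gafni (2025) proved an Arrow-style theorem for this setting: with unbiased i.i.d.\ voters and worst-case tie-breaking, the only self-maintaining simple games are dictatorships. We remove both hypotheses, and determine the self-maintaining simple games for every number of voters, every bias, and both tie-breaking rules.
(i) With worst-case tie-breaking, we also settle weighted majority games and general Boolean functions at every bias. For each number of voters, the dictatorship theorem holds at only finitely many biases. As a consequence of the classification, we prove Gafni's conjecture that no non-constant self-maintaining SCF has higher social or Nash welfare than a dictatorship.
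(ii) With status-quo tie-breaking, the self-maintaining simple games are the proper ones whose minimal winning coalitions have size at most $2$, together with two new families that appear above exact thresholds on the bias.
(iii) With unbiased voters, every minimal winning coalition of size at least $3$ can make all its members strictly better off by moving to a weighted majority game.
Our results close the five settings that were open among the eighteen of the original framework.

\keywords{Social Choice \and Institution Design \and Weighted Majority Games}
\end{abstract}

\section{Introduction}

The study of stable voting rules, begun by Barber\`a \& Jackson \cite{BJ} and Koray \cite{Koray}, asks which rules survive a vote on their own replacement. In the formulation of Gafni \cite{Gafni}, voters share a belief about future binary decisions, and each ranks SCFs by the probability that the outcome matches their preference \cite{Rae}. A challenger is proposed from a fixed domain, and the incumbent SCF aggregates the votes on it. The incumbent is \textit{self-maintaining} if no challenger passes.

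The main theorem of \cite{Gafni} (Theorem~5 there) says that only dictatorships are self-maintaining among simple games. Among general Boolean functions, only anti-dictatorships and the constant $0$ join them. The theorem makes two assumptions. (i) Voters are \textit{unbiased}: each independently supports a motion with probability $p=\frac12$. (ii) Tie-breaking is \textit{worst-case}: an indifferent voter may vote either way. The proof uses the two together. It changes the incumbent on two equally likely profiles, and recruits the voters whose gain and loss cancel. It is thus natural to ask how much of the centralization is due to these exact ties. We show that the list of self-maintaining simple games does depend on both assumptions, but that it is always short and highly centralized.

\subsection{Related Work}

\subsubsection{Stable Constitutions}

The closest work is Gafni \cite{Gafni}, whose model we use unchanged. For biased voters with worst-case tie-breaking, it treats general Boolean functions with $n=3$, finds new self-maintaining rules, and conjectures a welfare bound for all $n$. For weighted majority games with unbiased voters, it shows that the maximal quasi-dictatorship is self-maintaining, and leaves the characterization open. With status-quo tie-breaking, it shows that the simple games and weighted majority games that are self-maintaining for \textit{all} beliefs are the dictatorships, quasi-dictatorships and $3$-oligarchies. For the single unbiased belief, it finds the same weighted majority games by computation when $n\le5$.

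Azrieli \& Kim \cite{AK} identified this class earlier, for weighted majority incumbents and independent preferences. They allow arbitrary challengers, including randomized ones. Requiring a deterministic challenger from the incumbent's own domain makes instability harder to prove, and Theorem~\ref{thm:sqpS} shows that it can change the answer. Barber\`a \& Jackson \cite{BJ} consider anonymous rules, Koray \cite{Koray} considers neutral rules, and Hermida-Rivera \cite{HR} considers voters who rank simple games by their power.

\subsubsection{Techniques}

From \cite{Gafni} we take the pairwise comparisons of Lemma~\ref{lem:pair}, and the idea of challengers that alter two or three profiles. Lemma~\ref{lem:exchange} uses the shifting operation of Erd\H{o}s, Ko \& Rado \cite{EKR}. Theorem~\ref{thm:sqpW} represents a utility vector by a truncated linear function, as is done for the Chow parameters problem by De et al.\ \cite{DDFS}. Theorem~\ref{thm:sqpG} uses the classical link between closure under majority and clauses of width two \cite{Schaefer}. We prove the versions that we need.

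\subsection{Our Approach and Contribution}

We organize the results by tie-breaking rule, and summarize them in Appendix~\ref{app:table}.

\begin{itemize}
\item \textit{Worst-case.} We characterize self-maintenance in all three domains, for every $n\ge3$ and $0<p<1$ (Theorems~\ref{thm:wcM} and~\ref{thm:wcG}). The welfare conjecture follows (Corollary~\ref{cor:welfare}).

\item \textit{Status-quo precedence.} We characterize the self-maintaining simple games for every $n\ge3$ and $0<p<1$ (Theorem~\ref{thm:sqpS}). For unbiased voters we do the same for weighted majority games (Theorem~\ref{thm:sqpW}) and general Boolean functions (Theorem~\ref{thm:sqpG}). The last theorem also identifies the Boolean functions that are self-maintaining for all beliefs.
\end{itemize}

We do not obtain a characterization for biased voters with status-quo precedence outside the domain of simple games. Section~\ref{sec:limits} shows that the unbiased answers fail there.

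\section{Model}

Let $N=\{1,\ldots,n\}$ with $n\ge3$. We identify a profile $v\in\{0,1\}^n$ with its set of supporters $X\subseteq N$, and write $X+i$ and $X-i$ for adding and removing a voter. An SCF $f:2^N\to\{0,1\}$ \textit{accepts} $X$ if $f(X)=1$, and otherwise \textit{rejects} it. It \textit{follows} voter $i$ at $v$ if $f(v)=v_i$. It is \textit{proper} if it never accepts both $X$ and $N\setminus X$.

\begin{definition}[Beliefs and utilities]
A belief is a distribution $\mu$ over profiles. Voter $i$'s utility is
\begin{equation}\label{eq:u}
u_i(f)=\Pr[f(v)=v_i]=\Pr[v_i=0]+\sum_{X:\,f(X)=1}\mu(X)\chi_i(X),
\end{equation}
where $\chi_i(X)=1$ if $i\in X$, and $\chi_i(X)=-1$ otherwise.
\end{definition}

Unless stated otherwise, the belief is i.i.d.: $\mu(X)=p^{|X|}q^{n-|X|}$, with $0<p<1$ and $q=1-p$. We write $r=p/q$, and $\omega(\mathcal F)=\sum_{Y\in\mathcal F}r^{|Y|}$ for a family of sets $\mathcal F$. An \textit{up-set} is a family closed under supersets, and a \textit{down-set} is one closed under subsets.

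\begin{definition}[Domains]
$D_G$ contains all SCFs. $D_S$ contains the simple games: the monotone SCFs that reject $\emptyset$ and accept $N$. $D_W$ contains the weighted majority games (WMGs): the SCFs that accept $X$ if and only if $\sum_{i\in X}w_i>T$, for non-negative integers with $\frac12\sum_iw_i\le T<\sum_iw_i$.
\end{definition}

\begin{definition}[Self-maintenance]
When $g$ challenges $f$, the ballot is the set of voters who vote for $g$. It includes every $i$ with $u_i(g)>u_i(f)$ and excludes every $i$ with $u_i(g)<u_i(f)$. Under worst-case tie-breaking it may include any of the indifferent voters. Under status-quo precedence (SQP) it includes none of them. An SCF $f\in D$ is self-maintaining in $D$ if it rejects every possible ballot for every $g\in D\setminus\{f\}$.
\end{definition}

In a simple game, accepted sets are \textit{winning} and rejected sets are \textit{losing}. A set is \textit{blocking} if its complement is losing, and $i$ is a \textit{veto voter} if $\{i\}$ is blocking. Two voters are \textit{interchangeable} if swapping them leaves $f$ unchanged. This is an equivalence relation.

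\begin{definition}[Named rules]
The $i$-dictatorship is $v_i$, and the $i$-anti-dictatorship is $\neg v_i$. The oligarchy of $S$ (an $|S|$-oligarchy) accepts when a strict majority of $S$ supports. A quasi-dictatorship is $v_i\wedge\bigvee_{j\in J}v_j$ with $\emptyset\ne J\subseteq N-i$. It is maximal if $J=N-i$.
\end{definition}

\begin{lemma}\label{lem:pair}
Fix any belief and voters $i\ne j$. (a) An SCF that follows $i$ whenever $v_i=v_j$ maximizes $u_i+u_j$. (b) An SCF that follows $i$ whenever $v_i\ne v_j$ maximizes $u_i-u_j$. If the belief has full support, there are no other maximizers.
\end{lemma}
\begin{proof}
The decision affects the sum only on profiles with $v_i=v_j$, and the difference only on profiles with $v_i\ne v_j$. In both cases, following $i$ is the strictly better decision.
\qed\end{proof}

Pairwise intersecting $2$-sets form a star or a triangle. Hence the proper simple games whose minimal winning coalitions have size at most $2$ are exactly the dictatorships, quasi-dictatorships and $3$-oligarchies. We call them \textit{basic}. A basic rule follows each of its minimal winning coalitions when that coalition is unanimous. By Lemma~\ref{lem:pair}(a), basic rules are self-maintaining with SQP for every belief and domain, as shown in \cite[Theorem~4]{Gafni}.

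\section{Results for I.I.D.\ Beliefs}

\subsection{Worst-Case Tie-Breaking}

The answer depends on whether $r$ lies in one of two exceptional sets.

\begin{definition}
$A_n$ is the set of $r>0$ such that $\omega(\mathcal U)=1$ for some up-set $\mathcal U$ of subsets of an $(n-2)$-element set. $B_n$ is the set of $r>0$ such that $\omega(\mathcal E)=r^n$ for some family $\mathcal E$ of profiles with $v_1=v_2$, where $N\notin\mathcal E$.
\end{definition}

Each set consists of roots of finitely many non-zero polynomials, and so is finite. Both contain $1$, and $A_n\subseteq(0,1]$, $B_n\subseteq[1,\infty)$. For example, $A_4=\{\sqrt2-1,\frac{\sqrt5-1}{2},1\}$.

\begin{theorem}\label{thm:wcM}
Let $0<p<1$, with worst-case tie-breaking. The self-maintaining SCFs in $D_W$ are exactly the dictatorships and the maximal quasi-dictatorships. The same holds in $D_S$ if $r\notin A_n$. If $r\in A_n$, the self-maintaining SCFs in $D_S$ are exactly the dictatorships.
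\end{theorem}

The idea is that renaming voters preserves both domains, and creates ties at every bias.

\begin{proof}
Let $f$ be self-maintaining in either domain, and let $V$ be its set of veto voters. Take distinct $j,l\notin V$ with $u_l(f)\le u_j(f)$. Swapping $j$ and $l$ leaves the winning coalition $N-j$ weakly better off, so the swap must leave $f$ unchanged. Hence, for some $k$, the rule $f$ accepts $X$ if and only if $V\subseteq X$ and $|X\setminus V|\ge k$. We rule out three cases, each with a challenger in $D_W$.

\textit{Case $V=\emptyset$.} All voters have the same utility. The oligarchy of $N-n$ maximizes the total utility of its members and treats them equally, so this winning coalition weakly prefers it. It differs from $f$, since it ignores voter $n$.

\textit{Case $V\ne\emptyset$, $k\ge2$.} Fix $K\subseteq N\setminus V$ of size $k$, and additionally accept the $k$ sets $V\cup(K-i)$ with $i\in K$. By \eqref{eq:u}, members of $V$ gain, and members of $K$ gain $k-2\ge0$ times the probability of one such set. The new rule is a WMG. Give weight $k$ to members of $K$, a large weight $L$ to members of $V$, and weight $k-1$ to the rest, and let $T=L|V|+k(k-1)-1$.

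\textit{Case $|V|\ge2$, $k\le1$.} Let $S$ be $V$ together with one more voter, or $S=N$ if $V=N$. Then $S$ is winning, $s=|S|\ge3$, and $u_i(f)\le q+p^{s-1}$ for all $i$ by \eqref{eq:u}. The WMG that requires $s-1$ supporters in $S$ has no veto voter, so it differs from $f$. It gives each member of $S$ utility $q+p^s+(s-2)p^{s-1}q\ge q+p^{s-1}$.

We are left with $|V|=1$ and $k\le1$: dictatorships and maximal quasi-dictatorships. A dictator strictly loses from any change, so dictatorships are self-maintaining.

Let $f$ be the maximal quasi-dictatorship of voter $1$. A simple game $g\ne f$ can pass if and only if voter $1$ and some $j\ne1$ weakly prefer it. By Lemma~\ref{lem:pair}(a), this holds if and only if $g$ follows them whenever they agree, and $u_1(g)=u_1(f)=1-pq^{n-1}$. Simple games that follow their agreement correspond to arbitrary pairs of a down-set $\mathcal D=\{Y:g(Y+1)=0\}$ and an up-set $\mathcal U=\{Y:g(Y+j)=1\}$, where $Y\subseteq N\setminus\{1,j\}$. The utility condition reads $\omega(\mathcal D)+\omega(\mathcal U)=1$.

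If $\mathcal D$ is non-empty, this forces $\mathcal D=\{\emptyset\}$ and $\mathcal U=\emptyset$, so $g=f$. Thus a successful challenger has $\mathcal D=\emptyset$ and $\omega(\mathcal U)=1$. One exists in $D_S$ exactly when $r\in A_n$. It accepts both $\{1\}$ and $N-1$, so it is never a WMG.
\qed\end{proof}

For the general domain, a \textit{truncated dictatorship} is a dictatorship modified to reject $N$, and a \textit{truncated anti-dictatorship} is an anti-dictatorship modified to reject $\emptyset$. For $n=3$, these rules and those of item~4 below appear in \cite{Gafni}.

\begin{theorem}\label{thm:wcG}
Let $0<p<1$, with worst-case tie-breaking. The self-maintaining SCFs in $D_G$ are exactly:
\begin{enumerate}
\item the constant $0$, the dictatorships, and the anti-dictatorships;
\item the truncated dictatorships, if $r\notin B_n$;
\item the truncated anti-dictatorships, if $1/r\notin B_n$;
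\item the rules $v_i\wedge\neg v_j$ with $i\ne j$, if $n=3$ and $t=\max\{r,1/r\}$ satisfies none of $t=1$, $t^2=t+1$, $t^3=t+1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:wc}. It uses only ties between profiles of equal size, and grows a rejected subcube from the middle layer until it fills half of the cube. Setting $r=1$ in Theorems~\ref{thm:wcM} and~\ref{thm:wcG} recovers \cite[Theorem~5]{Gafni}.

\subsection{Status-Quo Precedence}

A challenger must now strictly benefit everyone who votes for it. A \textit{chaired rule} has a chair $i$ and a council $C\subseteq N-i$ with $|C|\ge3$. It accepts when the chair and at least two council members support the motion.

\begin{theorem}\label{thm:sqpS}
Let $0<p<1$, with SQP tie-breaking. The self-maintaining SCFs in $D_S$ are exactly the basic rules and the chaired rules that satisfy one of the following:
\begin{enumerate}
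\item[(a)] $|C|=3$ and $r^{n-2}\ge(1+3r)(1+r)^{n-4}$;
\item[(b)] $|C|=n-1\ge4$, $r\ge n-3$, and $r^{n-2}\ge1+(n-1)r$.
\end{enumerate}
\end{theorem}

Both conditions fail when $p\le\frac23$, and for each fixed $p$ they fail for all large $n$. Intuitively, when voters almost always favor change, the chair values the veto too much to trade it. Every concession that would help two council members is then too large. The proof is in Appendix~\ref{app:sqp}.

The challengers in that proof are local modifications of the incumbent, and they need not be weighted. For $D_W$ we use a different construction.

\begin{theorem}\label{thm:sqpW}
Let $p=\frac12$. If $S$ is a minimal winning coalition of a simple game $f$ and $|S|\ge3$, then some WMG $g$ has $u_i(g)>u_i(f)$ for all $i\in S$. Consequently, with SQP tie-breaking, the self-maintaining SCFs in $D_W$ are exactly the basic rules.
\end{theorem}

We first find the best randomized challenger, and then let the voters outside $S$ serve as its random bits. The gain of the randomized challenger and the error from rounding it are controlled by the same set of tied profiles, and the gain is larger.

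\begin{proof}
Let $s=|S|$, $M=2^{n-s}$ and $Q=\{-1,1\}^S$. For an SCF $g$ and $x\in Q$, let $G_g(x)$ count the accepted profiles $X$ with $(\chi_i(X))_{i\in S}=x$. Let $d_g(x)=G_g(x)-G_g(-x)$. Then $d_g$ lies in the polytope $P$ of odd functions $d:Q\to[-M,M]$. By \eqref{eq:u}, for $i\in S$,
\[
u_i(g)=\tfrac12+2^{-n}\gamma_i(d_g),\qquad\text{where}\quad \gamma(d)=\tfrac12\sum_{x\in Q}d(x)\,x .
\]

\textit{(The fractional gain)} Let $\delta=\max_{d\in P}\min_{i\in S}(\gamma_i(d)-\gamma_i(d_f))$. By the minimax theorem, there are $a_i\ge0$ with $\sum_{i\in S}a_i=1$ and
\[
\delta=\max_{d\in P}\,a\cdot(\gamma(d)-\gamma(d_f))=\sum_{x:\,a\cdot x>0}(M-d_f(x))\,(a\cdot x).
\]
Every $d$ that is optimal in the definition of $\delta$ also attains this maximum, so it has $d(x)=M$ whenever $a\cdot x>0$. Since $f$ rejects every proper subset of $S$, we have $d_f(x)\le M-1$ for $x\ne\mathbf 1$. Therefore
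\[
\delta\ge\sum_{x\ne\mathbf 1}\max\{a\cdot x,0\}.
\]
The $s$ points with a single coordinate $-1$ contribute at least $\sum_i(1-2a_i)=s-2$.

For a second bound, let $H=\{x\in Q:a\cdot x=0\}$. It is closed under negation, so write $|H|=2h$. The sum $\sum_{a\cdot x>0}x_i$ counts the points with $x_i=-1$ and $a\cdot x\le0<a\cdot x+2a_i$. If $a_i>0$, these include the $h$ points of $H$ with $x_i=-1$. Averaging with weights $a_i$ gives $\sum_{a\cdot x>0}a\cdot x\ge h$. Since $a\cdot\mathbf 1=1$, we conclude that
\begin{equation}\label{eq:delta}
\delta\ge\max\{s-2,\;h-1\}.
\end{equation}

\textit{(A linear form)} Fix an optimal $d^*$. Among all $d\in P$ with $\gamma(d)=\gamma(d^*)$, take the one that minimizes $\sum_xd(x)^2$. This is a convex quadratic program with linear constraints, with one variable per pair $\{x,-x\}$. Its Karush--Kuhn--Tucker conditions give $c\in\mathbb R^S$ with $d(x)=\clip(c\cdot x)$, where $\clip$ truncates to $[-M,M]$. As $d$ is also optimal, $|c\cdot x|\ge M$ for $x\notin H$.

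\textit{(Rounding)} Choose $l\in S$ with $a_l$ smallest. Let $k(x)$ be the integer nearest to $c\cdot x$, with half-integers rounded in the direction of $x_l$. The function $d'(x)=\clip(k(x))$ is odd and equals $d$ outside $H$. On $H$ we have $|d'(x)-d(x)|\le\frac12$, with equality only if $d'(x)-d(x)=x_l/2$. So for every $i\in S$,
\[
\gamma_i(d')-\gamma_i(d_f)\ge\delta-h/2 .
\]
By \eqref{eq:delta}, the right side is positive, except possibly when $s=3$ and $h=2$, where it is non-negative. In that case the left side can vanish only if $x_i=-x_l$ on all four points of $H$. Then $H=\{x:x_i=-x_l\}$, which forces $a_i=a_l=\frac12$ and gives the third voter weight $0$. This contradicts the choice of $l$. Hence $\gamma_i(d')>\gamma_i(d_f)$ for all $i\in S$.

\textit{(Implementation)} Let $\nu\in\{0,\ldots,M-1\}$ be the number whose binary digits are the votes outside $S$. For a small $\varepsilon>0$, let $g$ accept if and only if
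\[
c\cdot x+\varepsilon x_l-2\nu>\tfrac32-M .
\]
Equality never occurs, and the condition is equivalent to $k(x)\ge2\nu+2-M$. Hence $G_g(x)=\lfloor(M+d'(x))/2\rfloor$, and $d_g=d'$. Thus $u_i(g)>u_i(f)$ for all $i\in S$.

It remains to make $g$ a WMG. Perturbing and scaling its coefficients, write it as $\sum_{i\in N}w_i\chi_i>\theta$, with integer coefficients and no ties. If $w_i<0$ then $u_i\le\frac12$. Negating $w_i$ replaces $u_i$ by $1-u_i$ and preserves the other utilities. Negating $\theta$ replaces $g(X)$ by $1-g(N\setminus X)$, which preserves all utilities. So we may assume that all $w_i\ge0$ and $\theta\ge0$. The rule is not constant, because $u_i(g)>u_i(f)\ge\frac12$ for $i\in S$. It is therefore a WMG, with weights $2w_i$ and $T=\theta+\sum_iw_i$.

For the last claim, every WMG is proper, so one that is not basic has a minimal winning coalition of size at least $3$.
\qed\end{proof}

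We turn to the general domain. A \textit{literal} of voter $j$ is $v_j$ or $\neg v_j$.

\begin{theorem}\label{thm:sqpG}
Let $p=\frac12$, with SQP tie-breaking. The self-maintaining SCFs in $D_G$ are exactly:
\begin{enumerate}
\item the constant $0$, the dictatorships, and the anti-dictatorships;
\item $v_i\wedge(\ell_1\vee\dots\vee\ell_m)$, where $\ell_1,\ldots,\ell_m$ are literals of voters other than $i$;
\item $\neg v_i\wedge\bigvee_{j\in J}v_j$, where $\emptyset\ne J\subseteq N-i$;
\item $\Maj(v_i,v_j,v_l)$ and $\Maj(v_i,v_j,\neg v_l)$, for distinct $i,j,l$.
\end{enumerate}
The SCFs that are self-maintaining in $D_G$ for every belief, i.i.d.\ or not, are the same except for the anti-dictatorships.
\end{theorem}

The proof is in Appendix~\ref{app:sqp}. The last statement closes the gap between the necessary and the sufficient conditions in the pessimistic approach of \cite{Gafni}.

\section{Extensions and Discussion}

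\subsection{Welfare}

The \textit{social welfare} of $f$ is $\sum_iu_i(f)$, and its \textit{Nash welfare} is $\prod_iu_i(f)$. The weak form of the following bound is proved in \cite{Gafni} for $n=3$ and conjectured for all $n$. As there, the constant $0$ must be excluded, since it does well when $p$ is small.

\begin{corollary}\label{cor:welfare}
Let $0<p<1$, and let $f$ be self-maintaining in $D_G$ with worst-case tie-breaking. If $f$ is neither constant nor a dictatorship, then its social welfare and its Nash welfare are strictly lower than those of a dictatorship.
\end{corollary}

The proof is in Appendix~\ref{app:wc}.

\subsection{The Role of Unbiased Voters under SQP}\label{sec:limits}

Neither Theorem~\ref{thm:sqpW} nor the first part of Theorem~\ref{thm:sqpG} holds for all $p$. Chaired rules are WMGs, so those of Theorem~\ref{thm:sqpS} are also self-maintaining in $D_W$. For $D_G$ we have the following.

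\begin{example}
Let $p^n>\frac12$, and let $f$ be the oligarchy of $\{1,2,3\}$, modified to reject $N$. A challenger that accepts $N$ strictly benefits everyone, and the ballot $N$ is rejected. Among SCFs that reject $N$, the rule $f$ maximizes $u_i+u_j$ for any two oligarchs, so at most one oligarch votes for such a challenger. Thus $f$ is self-maintaining. At $p=\frac12$ it is not: additionally accepting $\{1\}$, $\{2\}$ and $N$ produces the ballot $\{1,2\}$.
\end{example}

\subsection{Conclusion and Future Directions}

Dictatorships are the only self-maintaining simple games only under worst-case tie-breaking and at finitely many biases. A weaker form of centralization holds at every bias and under both tie-breaking rules. A self-maintaining simple game is a $3$-oligarchy, or it has a veto voter who needs at most two further supporters.

Two directions remain open. (i) We do not know the self-maintaining rules in $D_W$ and $D_G$ under SQP when $p\ne\frac12$. The obstacle in $D_W$ is that the rounding steps in Theorem~\ref{thm:sqpW} no longer have equal size. (ii) Our arguments use the symmetry between voters, and it would be interesting to allow each voter a different bias.

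\appendix

\section{A Summary of Our Results}\label{app:table}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Worst-Case Tie-Breaking} & \textbf{SQP Tie-Breaking}\\
\hline
Simple games & Every $p$ (Theorem~\ref{thm:wcM}) & Every $p$ (Theorem~\ref{thm:sqpS})\\
\hline
WMGs & Every $p$ (Theorem~\ref{thm:wcM}) & $p=\frac12$ (Theorem~\ref{thm:sqpW})\\
\hline
Boolean functions & Every $p$ (Theorem~\ref{thm:wcG}) & $p=\frac12$, and pessimistic (Theorem~\ref{thm:sqpG})\\
\hline
\end{tabular}
\end{center}

Each entry is an exact characterization for all $n\ge3$. For general $n$, \cite{Gafni} covers the first and third entries of the left column at $p=\frac12$.

\section{Missing Proofs for Worst-Case Tie-Breaking}\label{app:wc}

\subsection{Proof of Theorem~\ref{thm:wcG}}

Let $f\ne0$ be self-maintaining, and let $\mathcal R$ be its family of rejected sets. Write $[I,U]=\{X:I\subseteq X\subseteq U\}$. Rejecting one accepted set $X$ produces the ballot $N\setminus X$, so $f$ is proper. Accepting two rejected sets $A\ne B$ of equal size benefits $A\cap B$, harms the voters outside $A\cup B$, and leaves the rest indifferent. Hence
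\begin{equation}\label{eq:closure}
A,B\in\mathcal R,\ |A|=|B|\quad\Longrightarrow\quad[A\cap B,A\cup B]\subseteq\mathcal R.
\end{equation}

\textit{(A layer generates its interval)} Suppose that $|I|<k<|U|$ and all $k$-sets of $[I,U]$ are rejected. Each larger set of the interval is the union of two sets of the interval one level below it. Each smaller set is the intersection of two sets one level above it. By \eqref{eq:closure} and induction, $[I,U]\subseteq\mathcal R$.

\textit{(Maximal intervals)} We claim that a maximal interval $[I,U]\subseteq\mathcal R$ contains every $C\in\mathcal R$ with $|I|<|C|<|U|$. Suppose that $j\in C\setminus U$. For each $A\in[I,U]$ with $|A|=|C|$, \eqref{eq:closure} gives $A+j\in\mathcal R$. These sets form a layer that generates $[I+j,U+j]$. Thus $[I,U+j]\subseteq\mathcal R$, contradicting maximality. If $j\in I\setminus C$, the sets $A-j$ give $[I-j,U]\subseteq\mathcal R$ in the same way.

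\textit{(Half of the cube is rejected)} By properness, for some $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, at least half of the $k$-sets are rejected. Take two of them, and extend the interval given by \eqref{eq:closure} to a maximal one. By the claim, it contains all rejected $k$-sets. The fraction of $k$-sets with two prescribed votes is at most
\[
\frac{\lfloor n/2\rfloor\lceil n/2\rceil}{n(n-1)}<\frac12 .
\]
Since $f\ne0$, the interval therefore prescribes exactly one vote, say that of voter $1$.

Suppose the interval is $[\emptyset,N-1]$. By the claim, every rejected set that contains voter $1$ has size at least $n-1$. If $N-j$ is rejected for some $j\ne1$, then so is $N$, by \eqref{eq:closure} applied to $N-j$ and $N-1$. There cannot be two such voters $j,j'$, since $N-j-j'$ would then be rejected. So $f$ is a dictatorship, a truncated dictatorship, or a dictatorship modified to reject $N$ and $N-j$.

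Property \eqref{eq:closure} is invariant under complementing all sets. So if the interval is $[\{1\},N]$, then $f$ is an anti-dictatorship, a truncated anti-dictatorship, or an anti-dictatorship modified to reject $\emptyset$ and $\{j\}$.

For $n=3$, the two doubly modified rules have the form in item~4. For $n\ge4$, take distinct $j',l\notin\{1,j\}$ and swap $j$ with $j'$. This changes the rule and leaves voters $1$ and $l$ indifferent. A ballot that includes $1$ and excludes $l$ passes under the first rule, and a ballot that excludes $1$ and includes $l$ passes under the second. So neither is self-maintaining.

\textit{(Checking the candidates)} The constant $0$ rejects every ballot. A dictator strictly loses from any change, and an anti-dictator strictly gains. So the rules of item~1 are self-maintaining.

Each remaining rule accepts exactly when $v_i=1$ and $v_j=0$ for some pair $(i,j)$ from a list. The list consists of all pairs with $i=1$ for a truncated dictatorship, all pairs with $j=1$ for a truncated anti-dictatorship, and one pair for item~4. So $g\ne f$ can pass if and only if $u_i(g)\ge u_i(f)$ and $u_j(g)\le u_j(f)$ for a listed pair.

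For each listed pair, $f$ follows $i$ whenever $v_i\ne v_j$. By Lemma~\ref{lem:pair}(b), the two inequalities hold if and only if $g$ does the same and $u_i(g)=u_i(f)$. Such a $g$ can be chosen freely on the profiles with $v_i=v_j$, subject to this last equality.

A truncated dictatorship overrules the pair only at $N$. A successful challenger exists if and only if another family of profiles with $v_i=v_j$ has probability $p^n$, that is, $r\in B_n$. A truncated anti-dictatorship follows the pair's agreement only at $\emptyset$. Complementing profiles gives the condition $1/r\in B_n$.

For item~4, the profiles with $v_i=v_j$ have weights $1,r,r^2,r^3$, and $f$ overrules the pair on the last two. A successful challenger exists if and only if one of $r^2,\ r^3,\ r^2+r^3$ equals one of $1,\ r,\ 1+r$. These nine equations reduce to $t=1$, $t^2=t+1$ or $t^3=t+1$, for $t=\max\{r,1/r\}$. \qed

\subsection{Proof of Corollary~\ref{cor:welfare}}

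A dictatorship gives utility $1$ to the dictator and $1-2pq$ to everyone else. Under $f$, all utilities are below $1$. By the AM--GM inequality, both claims follow if some $n-1$ voters have total utility at most $(n-1)(1-2pq)$. We go over the list of Theorem~\ref{thm:wcG}.

In a truncated dictatorship, each voter other than the dictator has utility $1-2pq-p^n$. For $v_i\wedge\neg v_j$ with $n=3$, the two voters other than $i$ have total utility
\[
q^2+\big(q+pq(p-q)\big)=2(1-2pq)-2p^3 .
\]
A truncated anti-dictatorship gives $q^n$ to the anti-dictator and $2pq+q^n$ to the others, and an anti-dictatorship gives everyone less. Taking the anti-dictator and $n-2$ others, it remains to prove
\begin{equation}\label{eq:welfare}
(4n-6)pq\le(n-1)(1-q^n).
\end{equation}
After dividing by $p$, this reads $2(1-q)^2\ge0$ for $n=3$. For $n=4$ it reads $3q(1-q)^2+(9q^2-10q+3)\ge0$, and the quadratic has negative discriminant.

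For $n\ge5$, let $b=q-p$, so that $1-b^2=4pq$. Expand $q^n=2^{-n}(1+b)^n$, and use $b\le(1+b^2)/2$ and $b^k\le b^2$ for $k\ge2$. This gives
\[
1-q^n\ge4pq\left(1-\frac{n+2}{2^{n+1}}\right).
\]
Now \eqref{eq:welfare} follows from $(n-1)(n+2)\le2^n$. \qed

\section{Missing Proofs for Status-Quo Precedence}\label{app:sqp}

\subsection{Proof of Theorem~\ref{thm:sqpS}}

Basic rules are self-maintaining, so let $f\in D_S$ be self-maintaining and not basic. First, $f$ is proper. Otherwise, some minimal winning coalition has a winning complement, and making that coalition losing strictly benefits the complement. So $f$ has a minimal winning coalition $S$ with $|S|\ge3$.

For $i\in S$, let $\mathcal L_i$ be the family of losing supersets of $S-i$. Every member of $\mathcal L_i$ meets $S$ in exactly $S-i$.

\begin{lemma}\label{lem:triangle}
Take three members of $S$. For each of them, let $\mathcal F_i\subseteq\mathcal L_i$ be closed under supersets within $\mathcal L_i$. Then the three numbers $\mu(\mathcal F_i)$ cannot satisfy all three strict triangle inequalities.
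\end{lemma}
\begin{proof}
Additionally accepting the three families gives a simple game. Each of the three voters loses the probability of their own family and gains that of the other two. The other members of $S$ gain all three. The triangle inequalities would thus make all of $S$ strictly better off.
\qed\end{proof}

\textit{(The case $p\le\frac12$)} Name three members of $S$ as $1,2,3$, with $\delta=\mu(\mathcal L_1)$ the smallest of their three values. Since $r\le1$, each set in $\mathcal L_2\cup\mathcal L_3$ has probability at most $\mu(S-1)\le\delta$. Let $\mathcal F_1=\mathcal L_1$. For $i=2,3$, collect sets of $\mathcal L_i$ in decreasing order of size until their probability first reaches $\delta$. Then $\delta\le\mu(\mathcal F_i)<2\delta$, contradicting Lemma~\ref{lem:triangle}. This proves the theorem for $p\le\frac12$, where (a) and (b) fail.

From now on $r>1$, so larger profiles are more likely. We first show that $f$ is a chaired rule.

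\begin{lemma}[Exchange]\label{lem:exchange}
Let $Z$ be a minimal blocking set, let $j\in Z$ and $l\ne j$, and suppose that $(Z-j)\cup\{l\}$ is not blocking. If $B$ is blocking, $l\in B$, $j\notin B$ and $|B|\le|Z|$, then $B-l+j$ is blocking.
\end{lemma}
\begin{proof}
Suppose not. The set $L=N\setminus Z$ is a maximal losing set, and it is non-empty since $f$ is proper. Additionally accepting $L$ gives a simple game $g$. Members of $L$ gain $\mu(L)$, and $j$ loses $\mu(L)$.

Next, for each $Y\subseteq N\setminus\{j,l\}$, replace $g(Y+j)$ by the maximum of $g(Y+j)$ and $g(Y+l)$, and replace $g(Y+l)$ by their minimum. The result is a simple game, because the maximum and the minimum are monotone in $Y$ and lie between $g(Y)$ and $g(Y+j+l)$. Each $Y$ at which the values change gives $j$ a gain of $2\mu(Y+j)$, and does not affect voters outside $\{j,l\}$.

The values do change at $Y+j=N\setminus B$, because $B\ne Z$ is blocking and $B-l+j$ is not. So in total $j$ gains at least $2\mu(N\setminus B)-\mu(L)>0$. All members of $(L+j)\setminus\{l\}$ now strictly gain. This coalition is winning in $f$ by assumption, a contradiction.
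\qed\end{proof}

\textit{(The blocking sets)} Let $t$ be the largest size of a minimal blocking set, and suppose first that $t\ge2$. Let $j,l$ belong to a minimal blocking set of size $t$. By Lemma~\ref{lem:exchange}, applied in both directions, swapping $j$ and $l$ maps every minimal blocking set to a blocking set. So $j$ and $l$ are interchangeable. Fix one minimal blocking set $Z$ of size $t$, and let $C$ be the class of interchangeable voters that contains it. The minimal blocking sets inside $C$ are exactly its $t$-subsets.

Every minimal blocking set that meets $C$ lies inside $C$. Otherwise, take a counterexample $B$ with $|B\setminus C|$ smallest. Its members are not all interchangeable, so $|B|<t$. Pick $j\in B\cap C$, $l\in B\setminus C$ and $j'\in C\setminus B$. Apply Lemma~\ref{lem:exchange} to the minimal blocking set $B$ and the blocking set $B-j+j'$. It shows that $B-l+j'$ is blocking. A minimal blocking subset of it contains $j'$, since $B-l$ is not blocking. This subset has size less than $t$, so it does not lie inside $C$. It is thus a counterexample with fewer members outside $C$.

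Every minimal blocking set $B$ disjoint from $C$ is a singleton. Otherwise, take $l\in B$ and $j\in Z$. By the previous paragraph, neither $Z-j+l$ nor $B-l+j$ contains a minimal blocking set. This contradicts Lemma~\ref{lem:exchange}.

Hence $f$ accepts $X$ if and only if $X$ contains the set $V$ of veto voters and at least $k=|C|-t+1<|C|$ members of $C$. If $t=1$, then $f$ requires only $V$, and we put $C=\emptyset$ and $k=0$. In either case $|S|=|V|+k\ge3$.

The family $\mathcal L_i$ has a single largest member, of size $n-1$ for $i\in V$ and of size $n-t$ for $i\in S\cap C$. Let $\mathcal F_i$ consist of this member. If $k\ge3$, three members of $S\cap C$ contradict Lemma~\ref{lem:triangle}. If $|V|\ge2$, so do two veto voters and any third member of $S$. Thus $|V|=1$ and $k=2$, and $f$ is a chaired rule.

\textit{(A criterion for chaired rules)} Now let $f$ be any chaired rule, with chair $1$ and $2,3\in C$. By symmetry, it fails to be self-maintaining if and only if some simple game strictly benefits $1$, $2$ and $3$. Let $O=N\setminus\{1,2,3\}$, $e=|C|-2$, $m=n-1-|C|$, and
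\[
\alpha=(1+er)(1+r)^m,\qquad\beta=(1+(e+2)r)(1+r)^m .
\]
We claim that such a game exists if and only if there are a down-set $\mathcal D$ and an up-set $\mathcal U$ of subsets of $O$ with
\begin{equation}\label{eq:window}
\alpha<z<\beta,\qquad\text{where}\quad z=\omega(\mathcal D)+r\,\omega(\mathcal U).
\end{equation}

Given a simple game $g$, let $\mathcal D=\{Y\subseteq O:g(Y+1)=0\}$ and $\mathcal U=\{Y\subseteq O:g(Y+2+3)=1\}$. In units of $pq^{n-1}$, $z$ is the probability that $v_2=v_3=g(v)\ne v_1$. Voter $1$ is overruled with probability at least $z$ under $g$, and exactly $\beta$ under $f$. So a gain for voter $1$ requires $z<\beta$. Also,
\[
u_2(g)+u_3(g)=\Pr[v_2\ne v_3]+2\Pr[v_1=v_2=v_3=g(v)]+2pq^{n-1}z .
\]
The rule $f$ maximizes the middle term and has $z=\alpha$. So gains for both $2$ and $3$ require $z>\alpha$.

Conversely, given $\mathcal D,\mathcal U$ satisfying \eqref{eq:window}, let $g$ follow voter $1$ except at $Y+1$ for $Y\in\mathcal D$ and at $Y+2+3$ for $Y\in\mathcal U$. This is a simple game that increases both $u_1$ and $u_2+u_3$. Voters $2$ and $3$ are interchangeable in both $f$ and $g$, so each of them gains. This proves the claim.

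\textit{(Solving \eqref{eq:window})} We use the fact that a sequence which starts below $\beta$, ends above $\alpha$, and increases in steps smaller than $\beta-\alpha=2r(1+r)^m$ has a term in $(\alpha,\beta)$.

\begin{itemize}
\item \textit{Case $e=1$.} Here $\alpha=\omega(2^O)$, so $z>\alpha$ requires $O\in\mathcal U$, which gives $z\ge r^{n-2}$. Thus there is no solution if $r^{n-2}\ge\beta$. Otherwise, let $\mathcal U=\{O\}$, and grow $\mathcal D$ from the empty family to $2^O$, one set at a time in increasing order of size. The steps are at most $r^{n-3}<\beta-\alpha$, so there is a solution. This gives (a).

\item \textit{Case $e\ge2$, $m\ge1$.} Let $\mathcal U=\emptyset$, and let $\mathcal D$ consist of all $Y$ with $|Y\cap C|\le1$ and one $2$-subset of $C\cap O$. Then $z=\alpha+r^2<\beta$, so $f$ is not self-maintaining.

\item \textit{Case $e\ge2$, $m=0$.} Here $e=n-3$. If $z>\alpha$, then either $\mathcal D$ contains a $2$-set and $z\ge1+2r+r^2$, or $O\in\mathcal U$ and $z\ge r^{n-2}$. Thus there is no solution if $r\ge e$ and $r^{n-2}\ge\beta$. If $r<e$, start with $\mathcal U=\emptyset$ and with $\mathcal D$ the subsets of one $2$-set. If $r^{n-2}<\beta$, start with $\mathcal U=\{O\}$ and $\mathcal D=\emptyset$. In both cases, add to $\mathcal D$ the missing sets of size at most $1$, in increasing order of size. The steps are at most $r<\beta-\alpha$, so there is a solution. This gives (b). \qed
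\end{itemize}

\subsection{Proof of Theorem~\ref{thm:sqpG}}

\textit{(Self-maintaining $\implies$ Characterization)} Let $f\ne0$ be self-maintaining at $p=\frac12$. Rejecting one accepted set $X$ produces the ballot $N\setminus X$, so $f$ is proper. Accepting two rejected sets produces their intersection as the ballot, and accepting three produces their voter-wise majority. So the rejected sets are closed under both operations.

Let $X$ be accepted. Take an inclusion-minimal $J\subseteq N$ such that every profile that agrees with $X$ on $J$ is accepted. By properness, $J\ne\emptyset$. For each $j\in J$, minimality gives a rejected set $R_j$ that agrees with $X$ on $J-j$. If $|J|\ge3$, the majority of three sets $R_j$ is rejected and agrees with $X$ on $J$, which is impossible. If $J=\{i,j\}$ is disjoint from $X$, then $R_i\cap R_j$ gives the same contradiction. Hence $f$ is a disjunction of terms of the forms
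\[
v_i,\qquad\neg v_i,\qquad v_i\wedge v_j,\qquad v_i\wedge\neg v_j .
\]

Two terms share no literal if and only if some profile satisfies the first while its complement satisfies the second. So a disjunction of terms is proper if and only if every two of its terms share a literal. If some term is a single literal, it follows that $f$ equals that literal, which is item~1. Otherwise, the terms form a star or a triangle on the literals. No term has two negative literals, so stars give items~2 and~3, and triangles give item~4.

\textit{(Characterization $\implies$ Self-maintaining)} Fix any belief. The constant $0$ and the dictatorships are self-maintaining. A rule in items 2--4 is a proper disjunction of terms $v_i\wedge v_j$ and $v_i\wedge\neg v_j$. We show that no ballot satisfies a term.

If $v_i\wedge v_j$ is a term, then by properness $f$ follows $i$ whenever $v_i=v_j$. By Lemma~\ref{lem:pair}(a), $i$ and $j$ cannot both strictly gain. If $v_i\wedge\neg v_j$ is a term, then by properness $f$ follows $i$ whenever $v_i\ne v_j$. By Lemma~\ref{lem:pair}(b), if $i$ strictly gains then so does $j$.

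Finally, consider an anti-dictatorship. Under a belief with full support, the anti-dictator strictly gains from any change, so every ballot is rejected. Under a belief without full support, changing the rule on a profile of probability $0$ produces the ballot $\emptyset$, which is accepted. An SCF that is self-maintaining for every belief is in particular self-maintaining at $p=\frac12$, so the last statement of the theorem follows. \qed

\end{document}
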